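\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Def}{Definition}[section]

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cs}{{\cal S}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\vep}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\mob}{\boldsymbol{\mu}}
\newcommand{\bfu}{\boldsymbol{u}}
\newcommand{\tfs}{T_{\va,\cs}}
\newcommand{\hf}{\widehat{f}}

\title{Asymptotically orthogonal powers of Rokhlin extensions: a short proof}
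\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ku\l aga-Przymus and Lema\'nczyk: for a suitable irrational rotation $T$ of $\T$ and a suitable smooth $\va\colon\T\to\R$, the skew product $(x,y)\mapsto(Tx,S_{\va(x)}y)$ has asymptotically orthogonal powers, whatever the ergodic flow $(S_t)$. Here $T$ and $\va$ are explicit and $\va$ is analytic. We use times along which one power of the skew product returns to the identity while another moves along the flow. By extremality, each ergodic joining of the two powers is then invariant under the flow. The same observation yields M\"obius disjointness of all uniquely ergodic flows along the Birkhoff sums of $\va$. It also applies, over a generic rotation, to any absolutely continuous cocycle of zero mean other than a trigonometric polynomial.
\end{abstract}

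\tableofcontents

\section{Introduction}
Sarnak's conjecture \cite{Sa} predicts that no sequence observed in a topological dynamical system of zero entropy correlates with the M\"obius function $\mob$. Ku\l aga-Przymus and Lema\'nczyk \cite{KL} studied a ``randomized'' variant, in which a flow $\cs=(S_t)_{t\in\R}$ on a space $Y$, of any entropy, is sampled at the times
$$
\va^{(n)}(x)=\va(x)+\va(Tx)+\ldots+\va(T^{n-1}x).
$$
Here $Tx=x+\alpha$ is an irrational rotation of $\T=\R/\Z$ and $\va\colon\T\to\R$ is continuous. The system behind this sampling is the Rokhlin extension
$$
\tfs\colon\T\times Y\to\T\times Y,\qquad \tfs(x,y)=(Tx,S_{\va(x)}y).
$$
They found a single pair $(T,\va)$, with $\va$ smooth, such that for all ergodic flows $\cs$ the automorphism $\tfs$ has asymptotically orthogonal powers (AOP, see Section~\ref{s:basic}). This property, due to El Abdalaoui, Lema\'nczyk and de la Rue \cite{ALR}, forces M\"obius disjointness in every uniquely ergodic model.

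Our purpose is to give a simpler proof of their result \cite[Theorem~A]{KL}, in the following explicit form.

\vspace{1ex}

{\bf Theorem~A.} {\em Let $q_1=2$, $q_{j+1}=2^{q_j}$, and put
\beq\label{example}
\alpha=\sum_{j\geq1}\frac1{q_j},\qquad
\va(x)=\sum_{j\geq1}\big(\cos2\pi q_j(x+\alpha)-\cos2\pi q_jx\big).
\eeq
Then $\alpha$ is irrational, $\va$ is real analytic, and the following hold.
\begin{enumerate}[(i)]
\item For every ergodic flow $\cs$ on a standard Borel probability space, $\tfs$ is totally ergodic and has the AOP property.
\item For every continuous uniquely ergodic flow $\cs$ on a compact metric space $Y$ and all $g\in C(Y)$, $x\in\T$, $y\in Y$,
$$
\lim_{N\to\infty}\frac1N\sum_{n\leq N}g(S_{\va^{(n)}(x)}y)\mob(n)=0.
$$
If $g$ has zero mean, $\mob$ may be replaced by any multiplicative $\bfu\colon\N\to\C$ with $|\bfu|\leq1$.
\end{enumerate}}

\vspace{1ex}

\noindent (This is Theorem~\ref{t:main} combined with Proposition~\ref{p:analytic}.) The examples in \cite[Corollary~5.2]{KL} are cocycles of class $C^{1+\delta}$ over a generic rotation. In Section~\ref{s:generic}, which is not needed for Theorem~A, we recover that statement under a weaker regularity assumption.

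\vspace{1ex}

{\bf Theorem~B.} {\em Let $f\colon\T\to\R$ be absolutely continuous, of zero mean, and not a trigonometric polynomial. Then {\rm(i)} and {\rm(ii)} hold with $\va=f$ for a dense $G_\delta$ set of irrational $\alpha$.}

\vspace{1ex}

The proof in \cite{KL} has three parts. Certain infinite measure-preserving extensions of $T$ are shown to be ergodic by means of essential values. The Mackey action of an $\R^2$-valued cocycle over each ergodic joining of $T^r$ and $T^s$ is shown to be weakly mixing, using a theorem from \cite{KL1}. Finally, joinings of the Rokhlin extensions are determined from these data through the theory of relatively finite measure-preserving extensions of non-singular actions \cite{DL}. Later work on M\"obius disjointness of Rokhlin extensions includes \cite{KLR,dF}, based on rigidity and on estimates for $\mob$ in short intervals, and \cite{ADKL}. We know of no other proof of the AOP statement.

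None of these tools is used below. Write $W=\tfs$ and let $r\neq s$ be primes. We choose times $m_k$ at which only the $k$-th term of \eqref{example} is felt, and such that $q_km_k\alpha\to1/r$ modulo~$1$. After $rm_k$ steps that term has made a full turn, so $W^{rm_k}$ is close to the identity. After $sm_k$ steps it has not, and $W^{sm_k}$ is close to $(x,y)\mapsto(x,S_{\psi(q_kx)}y)$ for a fixed sine wave $\psi$. An ergodic joining of $W^r$ and $W^s$ is therefore an average of its own translates by the flow in the second fibre. Being an extreme point, it equals each of them. Both (i) and (ii) follow from this invariance.

The ingredients have precedents. Series like \eqref{example} go back to Furstenberg \cite{Fu}. Limit distributions of Birkhoff sums along rigidity times were used to find essential values in \cite{LPV} and to prove disjointness in \cite{FL}. Closest to our argument are \cite{ALR1,BK}, where different powers or rescalings are told apart by their weak limits, and \cite{CH}, where one flow is partially rigid along a sequence and the other is not. Showing that a joining has an extra invariance in one coordinate is a familiar strategy, see e.g.\ \cite{Ra}. What we add is the choice of times and its direct use on invariant measures. We do not treat the abstract criterion for locally compact groups \cite[Theorem~4.1]{KL} or the affine cocycles of \cite[Section~7]{KL}; neither is needed here.

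\section{Basic notions: Rokhlin extension, joining, AOP}\label{s:basic}
We write $\mu$ for Lebesgue measure on $\T$, $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. If $\cs$ preserves a probability measure $\nu$ on $Y$, then $\tfs$ is considered with the measure $\mu\ot\nu$. Its iterates are
$$
(\tfs)^n(x,y)=(x+n\alpha,S_{\va^{(n)}(x)}y).
$$

Let $W$ be an ergodic automorphism of $(Z,\rho)$. The set $J(W^r,W^s)$ of {\em joinings} consists of the $W^r\times W^s$-invariant measures on $Z\times Z$ with both marginals $\rho$. One says that $W$ has the {\em AOP property} if, for all $F,G\in L^2(\rho)$,
\beq\label{aop}
\sup_{\kappa}\left|\int F\ot G\,d\kappa-\int F\,d\rho\int G\,d\rho\right|\to0
\quad\text{as distinct primes }r,s\to\infty,
\eeq
where $\kappa$ runs over the ergodic members of $J(W^r,W^s)$. We will obtain \eqref{aop} with $\kappa$ running over all joinings.

Apart from textbook facts, we use two standard results. The first is the compact model theorem.\footnote{Flows are Borel actions of $\R$. A flow defined only modulo null sets has such a realization by \cite{Ma}.}

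\begin{Prop}[{\cite[Theorem~3.2]{Va}}]\label{p:model}
Every Borel flow on a standard Borel space is Borel isomorphic to the restriction, to an invariant Borel set, of a continuous flow on a compact metric space.
\end{Prop}

The second is the K\'atai--Bourgain--Sarnak--Ziegler criterion. It enters only in the proof of (ii).

\begin{Prop}[\cite{Ka,BSZ}]\label{p:kbsz}
Let $(a_n)\subset\C$ be bounded, with $\frac1N\sum_{n\leq N}a_{rn}\ov{a_{sn}}\to0$ for all primes $r\neq s$. Then $\frac1N\sum_{n\leq N}a_n\bfu(n)\to0$ for every multiplicative $\bfu$ with $|\bfu|\leq1$.
\end{Prop}

\section{Lifting the AOP property by separating cocycles}
\subsection{The main criterion}
Let $Tx=x+\alpha$ be an irrational rotation.

\begin{Def}
A continuous $\va\colon\T\to\R$ is {\em separating} if for all $r,s\in\N$ with $r\nmid s$ there are positive integers $m_k$, integers $q_k\to\infty$ and a non-constant continuous $\psi\colon\T\to\R$ such that, uniformly in $x$,
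\beq\label{sep}
\|m_k\alpha\|\to0,\qquad \va^{(rm_k)}(x)\to0,\qquad \va^{(sm_k)}(x)-\psi(q_kx)\to0.
\eeq
\end{Def}

\begin{Th}\label{t:main}
Assertions {\rm(i)} and {\rm(ii)} of Theorem~A hold for every separating cocycle $\va$.
\end{Th}

\subsection{Invariance along the fibres}
Let $\cs$ be a continuous flow on a compact metric space $Y$, and let $W=\tfs$. Points of $\Omega=(\T\times Y)^2$ are written $\omega=(x,y,x',y')$, and we set
$$
\sigma_t(x,y,x',y')=(x,y,x',S_ty').
$$

\begin{Prop}\label{p:key}
Let $\va$ be separating, let $r\nmid s$, and let $\kappa$ be a probability measure on $\Omega$ invariant under $V=W^r\times W^s$.
\begin{enumerate}[(a)]
\item The measure $\kappa$ is invariant under $\sigma_t$ for all $t\in\R$.
\item If the law $\nu$ of $y'$ under $\kappa$ is ergodic for $\cs$, then $y'$ is independent of $(x,y,x')$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) By ergodic decomposition, we may suppose that $\kappa$ is ergodic for $V$. Take $m_k,q_k,\psi$ as in \eqref{sep}. The law of $x'$ is invariant under the rotation by $s\alpha$, so it is $\mu$. It follows that, for every $\Phi\in C(\Omega\times\T)$,
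\beq\label{fejer}
\int_\Omega\Phi(\omega,q_kx')\,d\kappa(\omega)\to\int_\T\int_\Omega\Phi(\omega,u)\,d\kappa(\omega)\,du.
\eeq
Indeed, by the Stone--Weierstrass theorem it suffices to take $\Phi(\omega,u)=H(\omega)e(ju)$ with $H\in C(\Omega)$ and $j\neq0$. The left-hand side is then the $(-jq_k)$-th Fourier coefficient of the integrable function $\mathbb{E}_\kappa(H\mid x')$ on $\T$, and it tends to $0$ by the Riemann--Lebesgue lemma.

Since $S_t\to Id$ uniformly as $t\to0$, condition \eqref{sep} shows that the distance between $V^{m_k}\omega$ and $\sigma_{\psi(q_kx')}\omega$ tends to $0$ uniformly in $\omega$. Hence, for $H\in C(\Omega)$,
$$
\int H\,d\kappa=\int H\circ V^{m_k}\,d\kappa=\int H(\sigma_{\psi(q_kx')}\omega)\,d\kappa(\omega)+o(1).
$$
Applying \eqref{fejer} to $\Phi(\omega,u)=H(\sigma_{\psi(u)}\omega)$, we obtain
$$
\kappa=\int_\T\kappa_u\,du,\qquad\text{where }\kappa_u=(\sigma_{\psi(u)})_\ast\kappa.
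$$

Each $\kappa_u$ is $V$-invariant, because $\sigma_t$ commutes with $V$. So, for any arc $I$, the measure $\int_I\kappa_u\,du$ is invariant and dominated by the ergodic measure $\kappa$, and thus equals $\mu(I)\kappa$. As $u\mapsto\kappa_u$ is weakly continuous, shrinking $I$ to a point gives $\kappa_u=\kappa$ for all $u$. The group $\{t:(\sigma_t)_\ast\kappa=\kappa\}$ therefore contains the non-degenerate interval $\psi(\T)$, so it is $\R$.

(b) Let $F=F(x,y,x')$ and $g=g(y')$ be continuous, and put $g_L=\frac1L\int_0^Lg\circ S_t\,dt$. By (a) and the mean ergodic theorem in $L^2(\nu)$,
$$
\int Fg\,d\kappa=\int Fg_L\,d\kappa\xrightarrow[L\to\infty]{}\int F\,d\kappa\int g\,d\nu.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
(i) By Proposition~\ref{p:model}, we may assume that $\cs$ is a continuous flow on a compact metric space $Y$, with an ergodic measure $\nu$.

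Let $A$ be a $W^s$-invariant set of positive measure, and let $\lambda$ be the normalized restriction of $\mu\ot\nu$ to $A$. Proposition~\ref{p:key}(a), applied to $(\mu\ot\nu)\ot\lambda$ with $r=s+1$, shows that $A$ is invariant modulo null sets under every $Id\times S_t$. Its indicator thus depends on $x$ alone, and is constant since $T^s$ is ergodic. So $W$ is totally ergodic.

Now let $r\neq s$ be primes and $\kappa\in J(W^r,W^s)$. By Proposition~\ref{p:key}(b), $y'$ is independent of the other three coordinates. Exchanging $r$ and $s$, so is $y$. Hence, for $F=e(j\,\cdot)\ot g$ and $G=e(j'\,\cdot)\ot h$ with $j,j'\in\Z$ and $g,h\in L^2(\nu)$,
$$
\int F\ot G\,d\kappa=\int e(jx+j'x')\,d\kappa\int g\,d\nu\int h\,d\nu.
$$
By invariance of $\kappa$, the first integral on the right vanishes unless $jr+j's=0$. Once $r,s>\max(|j|,|j'|)$, this equation forces $j=j'=0$. For all such $r,s$, the difference in \eqref{aop} is therefore zero. That difference is bilinear in $(F,G)$ and bounded by $\|F\|_2\|G\|_2$, and the functions considered span a dense subspace of $L^2(\mu\ot\nu)$. Thus \eqref{aop} holds for all $F,G$.

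(ii) Let $\nu$ be the unique $\cs$-invariant measure. Suppose that $\int g\,d\nu=0$, fix $x_0\in\T$ and $y_0\in Y$, and put $a_n=g(S_{\va^{(n)}(x_0)}y_0)$. For primes $r\neq s$, any weak limit point $\kappa$ of the measures
$$
\frac1N\sum_{n\leq N}\delta_{(W^{rn}(x_0,y_0),\,W^{sn}(x_0,y_0))}
$$
is $W^r\times W^s$-invariant. By Proposition~\ref{p:key}(a), the law of $y'$ under $\kappa$ is $\cs$-invariant, so it is $\nu$. By part (b), $\int g(y)\ov{g(y')}\,d\kappa=0$. Hence $\frac1N\sum_{n\leq N}a_{rn}\ov{a_{sn}}\to0$, and Proposition~\ref{p:kbsz} applies. For constant $g$, the assertion about $\mob$ is the prime number theorem. \qed

\begin{Remark}
If $\cs$ is uniquely ergodic, then so is $W$: for a $W$-invariant $\lambda$, apply Proposition~\ref{p:key} to $\lambda\ot\lambda$ with $r=2$, $s=1$. Also, (ii) with $\bfu=1$ and the circle flows $S_ty=y+\xi t$ gives $\frac1N\sum_{n\leq N}e(\xi\va^{(n)}(x))\to0$ for all real $\xi\neq0$. By the spectral theorem, $(\va^{(n)}(x))_n$ is then an ergodic sequence in the sense of \cite{KL}.
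\end{Remark}

\section{An analytic cocycle over a Liouville rotation}
The next proposition completes the proof of Theorem~A.

\begin{Prop}\label{p:analytic}
In \eqref{example}, the number $\alpha$ is irrational and the cocycle $\va$ is real analytic and separating.
\end{Prop}

\begin{proof}
The binary expansion of $\alpha$ is not eventually periodic, so $\alpha$ is irrational. Put $\beta_k=\sum_{j>k}1/q_j$. Then $q_k(\alpha-\beta_k)\in\Z$ and $1/q_{k+1}<\beta_k<2/q_{k+1}$, whence
$$
\|q_k\alpha\|\leq2q_k2^{-q_k}.
$$
The Fourier coefficients of $\va$ thus decay exponentially, and $\va$ is analytic. By telescoping,
\beq\label{tele}
\va^{(n)}(x)=\sum_{j\geq1}\big(\cos2\pi q_j(x+n\alpha)-\cos2\pi q_jx\big),
\eeq
where the $j$-th term has modulus at most $2\pi\|q_jn\alpha\|$.

Fix $r\nmid s$ and, for large $k$, set
\beq\label{mk}
m_k=q_k\left\lfloor\frac1{rq_k^2\beta_k}\right\rfloor.
\eeq
Since $q_k^2\beta_k\to0$, we have
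\beq\label{turn}
m_k\alpha\equiv m_k\beta_k\pmod 1,\qquad 0<m_k\beta_k\leq\frac1{q_k},\qquad q_km_k\beta_k\to\frac1r.
\eeq
In particular, $\|m_k\alpha\|\leq1/q_k$ and $m_k\leq q_{k+1}$. Using the first bound for $j<k$ and the second for $j>k$, we get
$$
\sum_{j\neq k}\|q_jm_k\alpha\|\leq\sum_{j<k}\frac{q_j}{q_k}+\sum_{j>k}2q_j^22^{-q_j}\to0.
$$
So, for each fixed $n\in\N$, \eqref{tele} and \eqref{turn} give
$$
\va^{(nm_k)}(x)=\cos2\pi\Big(q_kx+\frac nr\Big)-\cos2\pi q_kx+o(1)
$$
uniformly in $x$. The cases $n=r$ and $n=s$ yield \eqref{sep} with $\psi(u)=\cos2\pi(u+s/r)-\cos2\pi u$. This function is not constant, because $s/r\notin\Z$.
\end{proof}

\section{Absolutely continuous cocycles over a generic rotation}\label{s:generic}
Theorem~B follows from Theorem~\ref{t:main} and the proposition below. The times $m_k$ are again given by \eqref{mk}. As in \cite{KL1}, we work with denominators $q$ at which one Fourier coefficient controls those at the multiples of $q$. The error estimate adapts the proof of the Denjoy--Koksma inequality \cite{He}.

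\begin{Prop}\label{p:generic}
Let $f$ be as in Theorem~B. Then $f$ is separating for a dense $G_\delta$ set of irrational $\alpha$.
\end{Prop}

\begin{proof}
{\em The set of rotations.} The sequence $j|\hf(j)|$, $j\geq1$, tends to $0$ and has infinitely many non-zero terms. By maximizing it over $j\geq n$ for each $n$, we find an infinite set $Q\subset\N$ such that
\beq\label{dom}
\hf(q)\neq0\quad\text{and}\quad|\hf(lq)|\leq|\hf(q)|/|l|\qquad(q\in Q,\ l\neq0).
\eeq
Consider the irrational $\alpha$ for which there are infinitely many $q\in Q$ admitting an integer $p$ with
\beq\label{approx}
(p,q)=1,\qquad|\hf(q)|<q\alpha-p<2|\hf(q)|.
\eeq
For each $q$, condition \eqref{approx} defines an open set. These sets meet any given interval once $q$ is large, since the reduced fractions with denominator $q$ become dense as $q\to\infty$.\footnote{By inclusion--exclusion, an interval of length $\delta$ contains $\delta|(\Z/q\Z)^\times|+O(\sqrt q)$ of them, and $|(\Z/q\Z)^\times|/\sqrt q\to\infty$.} By Baire's theorem, the numbers $\alpha$ under consideration form a dense $G_\delta$.

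Fix such an $\alpha$, with solutions $(p_k,q_k)$ of \eqref{approx}, $q_k\to\infty$, and put $\beta_k=\alpha-p_k/q_k$. Then $0<q_k^2\beta_k<2q_k|\hf(q_k)|\to0$. Given $r\nmid s$, define $m_k$ by \eqref{mk}; as before, \eqref{turn} holds. Consider the real functions
$$
\Psi_k(u)=\sum_{l\neq0}\frac{\hf(lq_k)}{2\pi il\,q_k\beta_k}\,e(lu).
$$
By \eqref{dom} and \eqref{approx}, $|\widehat{\Psi}_k(l)|\leq1/(2\pi l^2)$ and $|\widehat\Psi_k(1)|\geq1/(4\pi)$. After passing to a subsequence, $\Psi_k$ converges uniformly to a continuous $\Psi$ with $\widehat\Psi(1)\neq0$.

{\em The Birkhoff sums.} Fix $x$ and omit the index $k$ from $p,q,m,\beta$. The $m$ arcs
$$
I_{a,b}=x+\frac{bp}q+\big[aq\beta,(a+1)q\beta\big),\qquad 0\leq a<m/q,\quad0\leq b<q,
$$
have length $q\beta$. They are disjoint, because $(p,q)=1$ and $m\beta\leq1/q$, and $I_{a,b}$ contains $T^{aq+b}x$. Their union is $E=x+\frac1q\Z+[0,m\beta)$. Comparing the value of an absolutely continuous function $h$ at $T^{aq+b}x$ with its mean over $I_{a,b}$, we obtain
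\beq\label{dk}
\Big|h^{(m)}(x)-\frac1{q\beta}\int_Eh\,d\mu\Big|\leq\sum_{a,b}\int_{I_{a,b}}|h'|\,d\mu\leq\|h'\|_1.
\eeq
Since $E$ is invariant under translation by $1/q$, only frequencies divisible by $q$ contribute to an integral over $E$. Termwise integration gives
$$
\frac1{q\beta}\int_Ef\,d\mu=\Psi_k(qx+qm\beta)-\Psi_k(qx).
$$

Given $\vep>0$, take a trigonometric polynomial $P$ of zero mean with $\|f'-P'\|_1<\vep$. For $q>\deg P$ we have $\int_EP\,d\mu=0$, so \eqref{dk} for $h=f-P$ yields
$$
\big|f^{(m)}(x)-\big(\Psi_k(qx+qm\beta)-\Psi_k(qx)\big)\big|\leq\vep+\|P^{(m)}\|_\infty.
$$
As $\alpha$ is irrational, $P=R\circ T-R$ for a trigonometric polynomial $R$. Hence $P^{(m_k)}=R\circ T^{m_k}-R\to0$ uniformly. In view of \eqref{turn}, it follows that
$$
f^{(m_k)}(x)=\Psi(q_kx+1/r)-\Psi(q_kx)+o(1)
$$
uniformly in $x$. Fix $n\in\N$ and add these relations at the points $x+jm_k\alpha$, $0\leq j<n$. Since $q_km_k\alpha\to1/r$ modulo~$1$, the sum telescopes to
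$$
f^{(nm_k)}(x)=\Psi(q_kx+n/r)-\Psi(q_kx)+o(1).
$$
The cases $n=r$ and $n=s$ yield \eqref{sep} with $\psi=\Psi(\cdot+s/r)-\Psi$. This function is not constant, because $\widehat\psi(1)=(e(s/r)-1)\widehat\Psi(1)\neq0$.
\end{proof}

\end{document}
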